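\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ob}{\overline{\mathcal{O}}}
\newcommand{\Thb}{\overline{\Theta}}
\newcommand{\QQ}{\widehat{Q}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Tp}{\mathrm{Tp}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\rf}{\mathrm{ref}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator*{\res}{Res}

\begin{document}
\title[The residue formula for Morin singularities]{An obstruction proof of the residue formula for Morin singularities}
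\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $f:N\to K$ be a holomorphic map between complex manifolds of dimensions $n\le k$. In local coordinates centred at $p\in N$ and at $f(p)$, the map is given by $k$ power series without constant term. The algebra of all such series, divided by the ideal these $k$ series generate, is the \emph{nilpotent algebra} of $f$ at $p$. A basic task of global singularity theory is to find the cohomology class of the closure of the locus where this algebra has a given isomorphism type. By a principle going back to Thom \cite{thom}, for sufficiently generic $f$ the answer is a universal polynomial in the Chern roots $\lambda_1,\dots,\lambda_n$ of $TN$ and $\theta_1,\dots,\theta_k$ of $f^*TK$. It is called the \emph{Thom polynomial} of the algebra.

The \emph{Morin singularities} are those with algebra $A_d=t\C[t]/t^{d+1}$. Their Thom polynomials $\Tp_d^{n\to k}$ were found by Porteous \cite{porteous} for $d=1$, by Ronga \cite{ronga} for $d=2$, and by Rim\'anyi \cite{rimanyi} for $n=k$ and $d\le 8$. B\'erczi and Szenes \cite{bs} then proved an iterated residue formula valid for all $d$ and all $n\le k$. It says that $\Tp_d^{n\to k}$ is the coefficient of $(z_1\cdots z_d)^{-1}$ in the expansion of
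\begin{equation}\label{fraction}
\frac{\QQ_d(-\bz)\cdot\prod_{l,j}(z_l+\theta_j)\cdot\prod_{m<l}(z_l-z_m)}
{\prod_{l,i}(z_l+\lambda_i)\prod_{m\le r,\;m+r\le l}(z_l-z_m-z_r)}
\end{equation}
for $1\ll|z_1|\ll\dots\ll|z_d|$. Here $\QQ_d$ is the multidegree of the closure of a certain Borel orbit.

The original proof compactifies the space of test curves, localizes twice, and shows that all but one of the resulting residues vanish. The simplest proof known to us is due to Kazarian \cite{kazarian}, and covers other algebras as well. He partially resolves the singularity locus by means of the punctual Hilbert scheme, embeds this scheme into a tower of Grassmann bundles (the non-associative Hilbert scheme), and computes the Gysin map of the tower. Related formulas were obtained by Feh\'er and Rim\'anyi \cite{fr12} through localization, and by B\'erczi \cite{berczi} through non-reductive quotients. Each of these arguments builds a model of the singularity locus over a compact base, and integrates over that base.

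We give a proof which needs no resolution, no compact moduli space and no integration formula. Instead, we read \eqref{fraction} as an obstruction. Write a $d$-dimensional algebra with $n$ chosen elements as a matrix with $d$ rows, its multiplication table. The denominator of \eqref{fraction} is the product of the Euler classes of the rows. The three factors of the numerator correspond to three conditions: the algebra is a limit of copies of $A_d$, the components of the map vanish on the chosen elements, and the rows are \emph{orthogonal}. Nonzero orthogonal vectors are independent, so a table with nonzero rows can satisfy these conditions only over the closure of the singularity locus. It follows that the residue vanishes off this closure, and is therefore a multiple of the Thom polynomial. Comparing a single coefficient shows that the multiple is $1$.

Several ingredients come from earlier work. The description of the Borel orbit by structure constants is Kazarian's \cite[\S4]{kazarian}. The incidence variety in \S\ref{sec:tables} is a version of a construction of Damon (cf.\ \cite[\S4]{fr12}). Identifying a Thom polynomial by a vanishing property and a normalization is the principle behind the restriction method \cite{rimanyi,fr04}; we obtain the vanishing on the whole complement at once, rather than orbit by orbit. The use of Hermitian products to realize the Vandermonde product as an Euler class comes from Martin's abelianization \cite{martin}; see \cite{bk} for a non-reductive version. Finally, Lemma \ref{leading} is an instance of the relation between leading forms of multidegrees and projections studied by Knutson and Zinn-Justin \cite[Proposition 3]{kzj}. None of these results is assumed: we use only the textbook facts listed in \S\ref{sec:epd}.

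Here is the plan of the paper. We fix notation in \S\ref{sec:basic} and introduce multiplication tables in \S\ref{sec:model}. The obstruction argument is in \S\ref{sec:vanishing}. In \S\ref{sec:main} we compute the constant and obtain the formula of B\'erczi and Szenes, Theorem \ref{main}. Two examples follow in \S\ref{sec:examples}, and the notation is collected in \S\ref{sec:notation}.

\section{Basic notions}\label{sec:basic}

\subsection{The setup}\label{sec:setup}
Fix $d\ge1$ and $1\le n\le k$. Let $J$ be the algebra of polynomials in $x_1,\dots,x_n$ without constant term, taken modulo the monomials of degree greater than $d$. The space of $d$-jets of maps $(\C^n,0)\to(\C^k,0)$ is $W=J^{\oplus k}$. For a jet $\Psi=(P_1,\dots,P_k)$ put $A_\Psi=J/(P_1,\dots,P_k)$, and let
\[ \Theta_d=\{\Psi\in W;\ A_\Psi\cong A_d\}. \]
This set contains the jet
\begin{equation}\label{psinull}
\Psi_0=(x_1,\dots,x_{n-1},0,\dots,0).
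\end{equation}
The torus $T_0=(\C^*)^n\times(\C^*)^k$ acts on $W$ and preserves $\Theta_d$. The coefficient of $x^\alpha$ in $P_j$ has weight $\theta_j-\sum_i\alpha_i\lambda_i$. As in \cite{bs}, the Thom polynomial is defined to be the equivariant Poincar\'e dual of the closure:
\[ \Tp_d^{n\to k}=[\Thb_d]\in\Z[\lambda,\theta]. \]

\subsection{Equivariant Poincar\'e duals}\label{sec:epd}
Let $T$ be a complex torus with compact form $T_\circ$, and write $H_T^*$ for integral $T_\circ$-equivariant cohomology. If $M$ is a $T$-module, then $H_T^*(M)$ is the ring of polynomials in the basic weights of $T$. A closed invariant subvariety $Z\subset M$ has a class $[Z]$ in this ring, its equivariant Poincar\'e dual or multidegree. It is homogeneous of degree $\codim Z$.

We say that a polynomial \emph{vanishes on} a $T_\circ$-invariant open set $U\subset M$ if it restricts to zero in $H_T^*(U)$. The following facts are standard (cf.\ \cite{af}).
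\begin{enumerate}
\item[(E1)] Let $Z\subset M$ be a closed invariant algebraic subset of codimension $s$. No nonzero polynomial of degree less than $s$ vanishes on $M\setminus Z$. If $Z$ is irreducible, then the homogeneous polynomials of degree $s$ which vanish on $M\setminus Z$ are the integer multiples of $[Z]$.
\item[(E2)] If $\sigma:M\to M'$ is a continuous $T_\circ$-equivariant map to a $T$-module, then the Euler class of $M'$, i.e.\ the product of its weights, vanishes on $\{\sigma\ne0\}$.
\item[(E3)] If $g$ vanishes on $U$ and $h$ vanishes on $U'$, then $gh$ vanishes on $U\cup U'$.
\item[(E4)] Let $X$ be a $T_\circ$-space and $M'$ a $T$-module. If the Euler class $p$ of $M'$ is not a zero divisor in $H_T^*(X)$, then
\[ H_T^*\bigl(X\times(M'\setminus0)\bigr)=H_T^*(X)/(p). \]
\item[(E5)] The class of a subbundle of a vector bundle is the Euler class of the quotient. The restriction of $[Z]$ to a subtorus fixing a smooth point of $Z$ is the product of the normal weights at that point.
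\end{enumerate}

\subsection{Iterated residues}\label{sec:residues}
We consider fractions whose denominators are products of linear forms, each monic in the variable $z_l$ of largest index occurring in it. We expand the inverse of each form in descending powers of that variable; this is the expansion for $1\ll|z_1|\ll\dots\ll|z_d|$. Write $\coeff(h)$ for the coefficient of $(z_1\cdots z_d)^{-1}$ in the expansion of $h$. It may be extracted one variable at a time, starting with $z_d$. In the convention of \cite{bs}, the iterated residue at infinity is
\begin{equation}\label{resdef}
\res_{z_1=\infty}\dots\res_{z_d=\infty}h\;dz_1\cdots dz_d=(-1)^d\coeff(h).
\end{equation}

\section{The multiplication table model}\label{sec:model}

In this section we interpret the Borel orbit as a set of algebras, and derive a criterion for a jet to lie in $\Thb_d$.

\subsection{The Borel orbit}\label{sec:orbit}
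Let $B_d\subset\mathrm{GL}_d$ be the group of upper-triangular matrices, and let $T_d$ be its diagonal torus, with weights $z_1,\dots,z_d$. Denote by $q^{mr}_l=q^{rm}_l\in\Hom(\C^d,\Sym^2\C^d)$ the map which sends the $l$th basis vector to the product of the $m$th and the $r$th, and kills the others. Its weight is $z_m+z_r-z_l$. Let $\NN_d$ be the span of the $q_l^{mr}$ with $m+r\le l\le d$. It is $B_d$-invariant, and contains the element
\[ u_\rf=\sum_{m=1}^{d}\sum_{r=1}^{d-m}q^{mr}_{m+r}. \]
Set $\OO_d=B_du_\rf$, and let $\QQ_d(z_1,\dots,z_d)$ be the class of $\Ob_d$ in $\NN_d$.

Now let $V$ be the dual of $\C^d$, with dual basis $e_1,\dots,e_d$. Transposition identifies $\NN_d$ with the space of commutative, not necessarily associative, products $u$ on $V$ of the form
\begin{equation}\label{product}
e_me_r=\sum_{l=m+r}^{d}u^l_{mr}\,e_l .
\end{equation}
The group $B_d$ acts through the linear automorphisms of $V$ preserving the subspaces $\langle e_l,\dots,e_d\rangle$. The product $u_\rf$ is $e_me_r=e_{m+r}$, where $e_s=0$ for $s>d$; thus $(V,u_\rf)\cong A_d$. Associativity is a closed condition, so every $u\in\Ob_d$ is associative. By \eqref{product}, any product of $d+1$ elements of $V$ is zero.

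To avoid signs, \emph{we invert the action of $T_d$ from now on}, so that $e_l$ has weight $z_l$. Then $u^l_{mr}$ has weight $z_l-z_m-z_r$, and the class of $\Ob_d$ becomes
\[ G_d(\bz)=\QQ_d(-\bz). \]

\subsection{Tables and jets}\label{sec:tables}
\begin{defi}
A \emph{table} is a pair $(a,u)$, where $a=(a_1,\dots,a_n)\in V^{\oplus n}$ and $u\in\NN_d$. We write it as the matrix with $d$ rows whose columns are the vectors $a_1,\dots,a_n$ and the products $e_me_r$, $m\le r$.
\end{defi}

The $l$th row $\rho_l$ ranges over the vector space $E_l$ whose coordinates are the $l$th coordinates $a^l_i$ of the $a_i$ and the $u^l_{mr}$ with $m\le r$, $m+r\le l$. Its other entries are zero. Thus the space of tables is $E_1\times\dots\times E_d$. We let $T=T_0\times T_d$ act on it, giving $a_i^l$ the weight $z_l+\lambda_i$. The Euler class of $E_l$ is then
\begin{equation}\label{pl}
p_l=\prod_{i=1}^n(z_l+\lambda_i)\prod_{m\le r,\;m+r\le l}(z_l-z_m-z_r).
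\end{equation}
Note that $p_l$ is monic in $z_l$ and does not involve $z_{l+1},\dots,z_d$.

Fix an ordering and a bracketing of the factors of each monomial $x^\alpha$. For $P\in J$ and any table $(a,u)$, we can then substitute $a_i$ for $x_i$ and multiply using $u$, obtaining a vector $P(a)\in V$. If $u\in\Ob_d$, then $\varphi:P\mapsto P(a)$ is an algebra homomorphism $J\to V$.

\begin{prop}\label{criterion}
\begin{enumerate}
\item The variety $\Thb_d$ is irreducible.
\item Let $\Psi=(P_1,\dots,P_k)\in W$. If there is a table $(a,u)$ with linearly independent rows such that $u\in\Ob_d$ and $P_1(a)=\dots=P_k(a)=0$, then $\Psi\in\Thb_d$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $u\in\Ob_d$. The rows of $(a,u)$ are independent exactly when its columns span $V$, that is, when the $a_i$ span $V/(V\cdot V)$. As $V$ is nilpotent, this means that $\varphi$ is onto. Hence the set $Y$ of triples $(\Psi,a,u)$ as in (2) is a vector bundle, with fiber $(\ker\varphi)^{\oplus k}$, over an open subset of the irreducible variety $V^{\oplus n}\times\Ob_d$.

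Let $Y'\subset Y$ be the open subset where the linear part of $\Psi$ has rank at least $n-1$. At a point of $Y'$ the algebra $A_\Psi$ is generated by one element, so it is a quotient of $A_d$. It also maps onto the $d$-dimensional algebra $V$, and therefore $\Psi\in\Theta_d$. Conversely, if $\Psi\in\Theta_d$, then its linear part has rank $n-1$, and the images $a_i$ of the $x_i$ under an isomorphism $A_\Psi\to(V,u_\rf)$ give a point of $Y'$ over $\Psi$.

Thus $\Theta_d$ is the image of $Y'$. In particular $Y'$ is nonempty, so it is dense in the irreducible variety $Y$. Both statements follow.
\end{proof}

\section{Vanishing of the residue off the singularity locus}\label{sec:vanishing}

Denote the numerator of \eqref{fraction} by $\Phi$, and the coefficient we wish to compute by $R$:
\begin{equation}\label{rdef}
\Phi=G_d\cdot\prod_{l=1}^d\prod_{j=1}^k(z_l+\theta_j)\cdot\prod_{m<l}(z_l-z_m),
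\qquad
R=\coeff\frac{\Phi}{p_1\cdots p_d}\in\Z[\lambda,\theta].
\end{equation}
The following statement is the heart of the proof.

\begin{prop}\label{vanishing}
The polynomial $R$ vanishes on $W'=W\setminus\Thb_d$.
\end{prop}
\begin{proof}
On the $T$-module $W\times E_1\times\dots\times E_d$ consider the map
\[
\sigma(\Psi,a,u)=\Bigl(P_1(a),\dots,P_k(a);\ \langle\rho_l,\rho_m\rangle,\ 1\le m<l\le d\Bigr),
\]
where $\langle\rho_l,\rho_m\rangle=\sum_c\rho_{lc}\,\overline{\rho_{mc}}$ is the standard Hermitian product of two rows. The $l$th coordinate of $P_j(a)$ has weight $z_l+\theta_j$. The entry $\rho_{lc}$ has weight $z_l+w_c$, where $w_c$ depends only on the column $c$. Hence $\langle\rho_l,\rho_m\rangle$ has weight $z_l-z_m$ under the compact torus.

By (E2), the product of all these weights vanishes on $\{\sigma\ne0\}$. By (E1), $G_d$ vanishes on $\{u\notin\Ob_d\}$. By (E3), $\Phi$ vanishes on the union of these two open sets. This union contains
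\[ U=W'\times(E_1\setminus0)\times\dots\times(E_d\setminus0). \]
Indeed, at a point of $U$ with $\sigma=0$ the rows are nonzero and orthogonal, hence independent. If we also had $u\in\Ob_d$, then Proposition \ref{criterion} would give $\Psi\in\Thb_d$, contrary to $\Psi\in W'$. So $\Phi$ vanishes on $U$.

Put $\Lambda=H_{T_0}^*(W')$. As $T_d$ acts trivially on $W'$, we have $H_T^*(W')=\Lambda[z_1,\dots,z_d]$. Since $p_l$ is monic in $z_l$, and $z_l$ does not occur in $p_1,\dots,p_{l-1}$, we may apply (E4) to $E_1,\dots,E_d$ in turn. We obtain
\[ H_T^*(U)=\Lambda[z_1,\dots,z_d]/(p_1,\dots,p_d). \]
Therefore $\Phi=\sum_lh_lp_l$ with $h_l\in\Lambda[z_1,\dots,z_d]$, and the image of $R$ in $\Lambda$ is
\[ \sum_{l=1}^d\coeff\frac{h_l}{\prod_{m\ne l}p_m}. \]
In the $l$th term, extract the coefficients of $z_d^{-1},\dots,z_{l+1}^{-1}$. What remains is a polynomial in $z_1,\dots,z_l$ divided by $p_1\cdots p_{l-1}$. This contains no negative power of $z_l$, so every term is zero.
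\end{proof}

\section{Normalization and the main result}\label{sec:main}

To pass from Proposition \ref{vanishing} to an equality, we need one coefficient of the Thom polynomial and one coefficient of the residue.

\subsection{A coefficient of the Thom polynomial}
Let $S\subset T_0$ be the subtorus on which
\begin{equation}\label{subtorus}
\theta_1=\lambda_1,\quad\dots,\quad\theta_{n-1}=\lambda_{n-1},\qquad\lambda_n=0.
\end{equation}
It fixes the jet $\Psi_0$ of \eqref{psinull}.

\begin{lemma}\label{normal}
We have $\codim\Thb_d=d(k-n+1)$ and $[\Thb_d]|_S=(\theta_n\cdots\theta_k)^d$.
\end{lemma}
\begin{proof}
For $\Psi$ near $\Psi_0$, the equations $P_1=\dots=P_{n-1}=0$ define a smooth curve $\gamma_\Psi(t)$, parametrized by $t=x_n$ and depending holomorphically on $\Psi$. Restriction to this curve identifies $J/(P_1,\dots,P_{n-1})$ with $A_d$. So near $\Psi_0$ the set $\Theta_d$ is closed, and is given by the $d(k-n+1)$ equations
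\[ P_j(\gamma_\Psi(t))\equiv0\mod t^{d+1},\qquad n\le j\le k. \]
At $\Psi_0$ these $P_j$ are zero and $\gamma_\Psi(t)=(0,\dots,0,t)$. Hence the differentials of the equations at $\Psi_0$ are the coefficients of $x_n,\dots,x_n^d$ in $P_n,\dots,P_k$. They are independent, and their $S$-weights are $\theta_n,\dots,\theta_k$, each taken $d$ times. The lemma now follows from the irreducibility of $\Thb_d$ and (E5).
\end{proof}

\subsection{A coefficient of the residue}
The part of \eqref{fraction} which does not depend on $n$ and $k$ is
\begin{equation}\label{fdef}
F_d(\bz)=\frac{G_d(\bz)\prod_{m<l}(z_l-z_m)}{\prod_{l=1}^d\prod_{m\le r,\;m+r\le l}(z_l-z_m-z_r)} .
\end{equation}

\begin{lemma}\label{leading}
The function $F_d$ is homogeneous of degree $0$, and the constant term of its expansion is $1$.
\end{lemma}
\begin{proof}
We have $F_1=1$, so let $d\ge2$. Write $\NN_d=\NN_{d-1}\oplus L$, where $L$ has the coordinates $u^d_{mr}$, and put $b=\dim L-(d-1)$. We claim that
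\begin{equation}\label{recursion}
G_d=z_d^{\,b}\,G_{d-1}+\text{terms of lower degree in }z_d .
\end{equation}
By \eqref{fdef}, this gives $F_d=F_{d-1}+O(1/z_d)$, and the lemma follows by induction.

The projection $\NN_d\to\NN_{d-1}$ replaces the algebra $V$ by $V/\C e_d$, and maps $\OO_d$ onto $\OO_{d-1}$. The fiber of $\Ob_d$ over the reference product of $\NN_{d-1}$ is the $(d-1)$-dimensional linear space
\[ L_0=\{u^d_{mr}=v_{m+r};\ v_2,\dots,v_d\in\C\}\subset L. \]
Indeed, for a product in this fiber and $m+r<d$, the identity $(e_me_1)e_r=e_m(e_1e_r)$ reads $e_{m+1}e_r=e_me_{r+1}$. So $u^d_{mr}$ depends only on $m+r$. Conversely, take a point of $L_0$ with $v_d\neq0$. The triangular basis
\[ t_1=e_1,\qquad t_s=e_s+v_se_d\quad(1<s<d),\qquad t_d=v_de_d \]
satisfies $t_mt_r=t_{m+r}$, so this point lies in $\OO_d$. Such points are dense in $L_0$.

The block subgroup $B_{d-1}\subset B_d$ preserves both summands of $\NN_d$ and is transitive on $\OO_{d-1}$. Hence the part of $\Ob_d$ lying over $\OO_{d-1}$ is a subbundle of $\OO_{d-1}\times L$ of corank $b$. The last factor of $T_d$ acts trivially on $\NN_{d-1}$ and with weight $z_d$ on $L$. So the Euler class $\varepsilon$ of the quotient bundle is a monic polynomial of degree $b$ in $z_d$.

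Put $Z=\Ob_{d-1}\setminus\OO_{d-1}$, and let $\iota$ be the inclusion of the closed submanifold $\OO_{d-1}$ into $\NN_{d-1}\setminus Z$. Over $\NN_{d-1}\setminus Z$ we have $G_{d-1}=\iota_*1$ and, by (E5), $G_d=\iota_*\varepsilon$. Thus for $j\ge b$ the coefficient of $z_d^j$ in $G_d-z_d^{\,b}G_{d-1}$ vanishes on $\NN_{d-1}\setminus Z$. Its degree is
\[ \codim\OO_{d-1}+b-j<\codim Z, \]
so it is zero by (E1). This proves \eqref{recursion}.
\end{proof}

\subsection{The main result}
The generating series of the relative Chern classes is
\[ \RC(q)=1+c_1q+c_2q^2+\dots=\frac{\prod_{j=1}^k(1+\theta_jq)}{\prod_{i=1}^n(1+\lambda_iq)}. \]

\begin{thm}[B\'erczi--Szenes \cite{bs}]\label{main}
Let $\QQ_d$ be the equivariant Poincar\'e dual of the orbit closure $\overline{B_du_\rf}$ in the subspace $\NN_d\subset\Hom(\C^d,\Sym^2\C^d)$, whose basis vectors $q_l^{mr}$, $m+r\le l\le d$, have the weights $z_m+z_r-z_l$. Then for all $d\ge1$ and all $1\le n\le k$,
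\begin{multline}\label{formula}
\Tp_d^{n\to k}=\res_{z_1=\infty}\dots\res_{z_d=\infty}
\frac{(-1)^d\prod_{m<l}(z_m-z_l)\;\QQ_d(z_1,\dots,z_d)}
{\prod_{l=1}^d\prod_{m=1}^{l-1}\prod_{r=1}^{\min(m,l-m)}(z_m+z_r-z_l)}\\
\times\prod_{l=1}^d\RC\Bigl(\frac1{z_l}\Bigr)z_l^{k-n}\,dz_l .
\end{multline}
\end{thm}
\begin{proof}
The fraction in \eqref{formula} is $(-1)^dF_d(-\bz)$, and $F_d(-\bz)=F_d(\bz)$ because $F_d$ has degree $0$. By \eqref{resdef}, the right hand side of \eqref{formula} is therefore
\[
\coeff\left(F_d(\bz)\prod_{l=1}^d\frac{\prod_{j=1}^k(z_l+\theta_j)}{\prod_{i=1}^n(z_l+\lambda_i)}\right)=R .
\]
This polynomial is homogeneous of degree $d(k-n+1)$, and it vanishes on $W\setminus\Thb_d$ by Proposition \ref{vanishing}. The variety $\Thb_d$ is irreducible of codimension $d(k-n+1)$, by Proposition \ref{criterion} and Lemma \ref{normal}. So (E1) gives
\[ R=\mu\,[\Thb_d]\quad\text{for some }\mu\in\Z. \]

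Restrict this equality to the subtorus \eqref{subtorus}. By Lemma \ref{normal}, the right side becomes $\mu\,(\theta_n\cdots\theta_k)^d$. The left side becomes the constant term, with respect to $\bz$, of
\[ F_d(\bz)\prod_{l=1}^d\prod_{j=n}^k(z_l+\theta_j). \]
The coefficient of $(\theta_n\cdots\theta_k)^d$ here is the constant term of $F_d$, which is $1$ by Lemma \ref{leading}. Hence $\mu=1$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The case $d=1$}
A table is a single row $\rho_1\in\C^n$, and $F_1=1$. Proposition \ref{vanishing} comes down to the fact that an injective linear map kills no nonzero vector. The theorem gives Porteous's formula $\Tp_1^{n\to k}=c_{k-n+1}$.

\subsection{The case $d=2$}
Here $\Ob_2=\NN_2=\C$. Omitting zero columns, a table has the form
\[
\begin{pmatrix}a^1_1&\cdots&a^1_n&0\\ a^2_1&\cdots&a^2_n&u^2_{11}\end{pmatrix}.
\]
This case shows the role of orthogonality. Let $\Psi$ be any singular jet, and let $v\neq0$ lie in the kernel of its linear part. The table with both rows equal to $(v,0)$ has nonzero rows and satisfies $P_j(a)=0$ for all $j$, even when $\Psi\notin\Thb_2$. The equation $\langle\rho_2,\rho_1\rangle=0$ excludes it, and contributes the numerator of
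\[ F_2=\frac{z_2-z_1}{z_2-2z_1}=1+\sum_{i\ge1}2^{i-1}\Bigl(\frac{z_1}{z_2}\Bigr)^i . \]
The theorem then gives Ronga's formula
\[ \Tp_2^{n\to k}=c_{k-n+1}^2+\sum_{i=1}^{k-n+1}2^{i-1}c_{k-n+1-i}\,c_{k-n+1+i}. \]

\section{List of notations}\label{sec:notation}
\begin{itemize}
\item $J$, $W$: the $d$-jets of functions and of maps [\S\ref{sec:setup}].
\item $A_\Psi$, $\Theta_d$, $\Psi_0$: the algebra of a jet, the Morin locus, and a point of it [\S\ref{sec:setup}].
\item $\coeff$: the coefficient of $(z_1\cdots z_d)^{-1}$ [\S\ref{sec:residues}].
\item $\NN_d$, $\OO_d$: the triangular products on $V$, and the Borel orbit of $u_\rf$ [\S\ref{sec:orbit}].
\item $\QQ_d$, $G_d$: the class of $\Ob_d$ before and after inverting $T_d$ [\S\ref{sec:orbit}].
\item $\rho_l$, $E_l$, $p_l$: the $l$th row of a table, the space of such rows, and its Euler class [\S\ref{sec:tables}].
\item $\Phi$, $R$: the numerator of \eqref{fraction}, and the residue [\eqref{rdef}].
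\item $F_d$: the factor of \eqref{fraction} depending only on $d$ [\eqref{fdef}].
\end{itemize}

\end{document}
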